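\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{propositionAbs}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\arraystretch}{1.2}

\title{Hyperbolic Heron Triangles with Prescribed Area and Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an admissible rational area $A$ and rational angle $\beta$ belong to infinitely many hyperbolic Heron triangles whenever $\sin^2\frac{A+\beta}{2}\neq\sin\frac{\beta}{2}$. Lal\'in and Mila had obtained this conclusion outside finitely many unspecified curves. We also show that it is false without a restriction: some admissible pairs belong to no Heron triangle. We parametrize all the pairs where equality holds and show that each has either no Heron triangle or infinitely many. The second case occurs for a dense set of these pairs, and under Schinzel's Hypothesis~H so does the first.
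\end{abstract}

\maketitle

\section*{}

The congruent number problem asks which numbers are areas of right triangles with rational sides. Goins and Maddox \cite{GM} replaced the right angle by an arbitrary one, and related Euclidean Heron triangles with a given area and angle to rational points on an elliptic curve. In this paper we study when such triangles exist in the hyperbolic plane.

We use the notion of rationality of Hartshorne and van Luijk \cite{HvL} and of Lal\'in and Mila \cite{LM}. A bounded non-degenerate hyperbolic triangle with sides $a,b,c$ and opposite angles $\alpha,\beta,\gamma$ is a \emph{Heron triangle} if
\[
e^a,e^b,e^c\in\Q\quad\text{and}\quad e^{i\alpha},e^{i\beta},e^{i\gamma}\in\Q(i).
\]
Its area is $A=\pi-\alpha-\beta-\gamma$, so the numbers
\[
m=\tan(A/2),\qquad u=\tan(\beta/2)
\]
are rational. They are called the \emph{rational area} and a \emph{rational angle} of the triangle. Since $A+\beta<\pi$, they satisfy $m,u>0$ and $mu<1$, and we call any pair of rational numbers satisfying these inequalities \emph{admissible}. Let $\mathcal H(m,u)$ be the set of isometry classes of Heron triangles with rational area $m$ and a rational angle $u$. The classes of all hyperbolic triangles with this area and angle form an interval, parametrized by $b$. We say that $\mathcal H(m,u)$ is \emph{dense} if it is dense in that interval.

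Lal\'in and Mila \cite[Theorem~1]{LM} parametrized these Heron triangles by rational points of the curve
\[
E_{m,u}:\ y^2=x(x-n)\big(x-n(1+u^2)\big),\qquad n=m(1+m^2)(2u+m-mu^2),
\]
and found on it the point
\[
P=\big((1+m^2)(m+u)^2,\ u^2(1+m^2)^2(m+u)(mu-1)\big).
\]
They deduced that $\mathcal H(m,u)$ is infinite for admissible pairs outside finitely many curves \cite[Corollary~2]{LM}. These curves are not determined there, although they are shown to cause no exceptions for right triangles (see also \cite{HLM}). The natural statement to aim for, which is the one in the abstract of the arXiv version of \cite{LM}, is that $\mathcal H(m,u)$ is infinite for \emph{every} admissible pair.

We prove this statement off a single explicit curve, and we disprove it on that curve. Call an admissible pair \emph{exceptional} if
\begin{equation}\label{eq:exc}
\sin^2\frac{A+\beta}{2}=\sin\frac{\beta}{2},\qquad\text{that is,}\qquad (m+u)^4=u^2(1+u^2)(1+m^2)^2.
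\end{equation}

\begin{theorem}\label{th:main}
\leavevmode
\begin{enumerate}
\item[(i)] If $(m,u)$ is admissible and not exceptional, then $\mathcal H(m,u)$ is infinite and dense.
\item[(ii)] The exceptional pairs are in bijection with the pairs $(r,s)$ of coprime positive integers with $r$ odd, by
\begin{equation}\label{eq:rs}
m=\frac{2rs\,|r^2-2s^2|}{r^4+2r^3s+4rs^3+4s^4},\qquad u=\frac{4r^2s^2}{|r^4-4s^4|}.
\end{equation}
For such a pair, $\mathcal H(m,u)$ is empty if the curve
\[
F_{r,s}:\ y^2=x\big(x+(4r^2s^2)^2\big)\big(x+(r^4+4s^4)^2\big)
\]
has rank $0$ over $\Q$, and it is infinite and dense otherwise.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For every admissible pair, $\mathcal H(m,u)$ is empty or infinite. It is infinite if $2\tan(\beta/4)$ is not the square of a rational number, and also if $m>\sqrt2/5$. For a given $u$ it is empty for at most one admissible $m$, and for a given $m$ it is empty for at most two admissible $u$.
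\end{corollary}

In particular, every hyperbolic Heron triangle shares its area and any chosen angle with infinitely many others.

We compute the $2$-Selmer group of every $F_{r,s}$ in terms of a matrix of quadratic residue symbols (Proposition~\ref{prop:selmer}). This gives a simple sufficient condition for $\mathcal H(m,u)$ to be empty, and hence counterexamples.

\begin{theorem}\label{th:counter}
There is no hyperbolic Heron triangle with rational area $m$ and a rational angle $u$ if $(m,u)$ is one of the admissible pairs
\[
\Big(\frac2{11},\frac43\Big),\quad\Big(\frac{28}{101},\frac{16}{63}\Big),\quad\Big(\frac{42}{151},\frac{36}{77}\Big),\quad\Big(\frac{12}{349},\frac{144}{17}\Big).
\]
\end{theorem}

The first pair corresponds to $\cos A=117/125$ and $\cos\beta=-7/25$.

One may next ask how the two cases of Theorem~\ref{th:main}(ii) are distributed. Let $\Gamma$ be the arc of real solutions of \eqref{eq:exc} with $m,u>0$ and $mu<1$.

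\begin{theorem}\label{th:arc}
\leavevmode
\begin{enumerate}
\item[(i)] Assume Schinzel's Hypothesis H. Then the exceptional pairs with $\mathcal H(m,u)$ empty are dense in $\Gamma$.
\item[(ii)] Unconditionally, the exceptional pairs with $\mathcal H(m,u)$ infinite are dense in $\Gamma$.
\end{enumerate}
\end{theorem}

Thus, under Hypothesis H, the arc excluded in Theorem~\ref{th:main}(i) cannot be replaced by any proper closed subset of it. Theorem~\ref{th:arc}(i) is our only conditional theorem. We have not been able to prove unconditionally that there are infinitely many counterexamples.

The proofs start from a new form of the correspondence of \cite[Theorem~1]{LM}. It uses a single coset of $2E_{m,u}(\Q)$, and its open condition is one inequality.

\begin{propositionAbs}\label{prop:coset}
Let $(m,u)$ be admissible. The formula
\[
x(R)=n+u^2(1+m^2)^2\tanh^2(b/2)
\]
defines a bijection between $\mathcal H(m,u)$ and the affine points $R\in P+2E_{m,u}(\Q)$ with $x(R)<x(P)$, taken up to sign.
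\end{propositionAbs}

We then find exactly when $P$ has finite order, using Mazur's theorem. This approach was taken for $u=1$ by Huang, Lal\'in and Mila \cite{HLM} in their work on spherical triangles, and by Love \cite{Love} for a different two-parameter family arising from Euclidean distance problems. The curves $F_{r,s}$ form a thin subfamily of the curves attached to face cuboids. Yoshida \cite{Yoshida} determined the torsion in that larger family and showed that infinitely many of its members have positive rank. Our Selmer matrix is in the spirit of Monsky's matrix for congruent numbers \cite[Appendix]{HB}.

Section~\ref{sec:coset} contains the proofs of Proposition~\ref{prop:coset} and Theorem~\ref{th:main}(i). In Section~\ref{sec:exc} we parametrize the exceptional pairs, finish the proofs of Theorem~\ref{th:main} and Corollary~\ref{cor:main}, and carry out the descent. Section~\ref{sec:none} treats the pairs without triangles (Theorems~\ref{th:counter} and \ref{th:arc}(i)), and Section~\ref{sec:many} those with infinitely many (Theorem~\ref{th:arc}(ii)).

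\section{Hyperbolic Heron triangles -- Coset parametrization}\label{sec:coset}

\subsection{Finding the coset}
Fix an admissible pair $(m,u)$ with corresponding area $A$ and angle $\beta$. We write $E=E_{m,u}$ and
\[
\theta=\frac\beta2,\qquad\varphi=\frac{A+\beta}2,\qquad d=1+m^2,\qquad\ell=2u+m-mu^2,\qquad k=\frac{m(1+u^2)}{\ell}.
\]
Then $0<\theta<\varphi<\pi/2$, $\ell>0$ and $n=md\ell>0$. Also $0<k<1$, since $1-k=2u(1-mu)/\ell$. Expanding gives
\begin{equation}\label{eq:P}
x(P)=d(m+u)^2,\qquad x(P)-n=d^2u^2,\qquad x(P)-n(1+u^2)=du^2(1-mu)^2.
\end{equation}
The identity component $E^0$ of $E(\R)$ is a circle group, consisting of $O$ and the points with $x\geq n(1+u^2)$. It contains $P$ and $2E(\R)$.

Consider any hyperbolic triangle with an angle $\beta$ between sides $a\geq c$, and put $v=\tanh(a/2)$ and $w=\tanh(c/2)$. In the Poincar\'e disc we may take its vertices to be $0$, $v$ and $we^{i\beta}$. The isometry $z\mapsto(z-v)/(1-vz)$ sends them to
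\[
-v,\qquad 0,\qquad\frac{we^{i\beta}-v}{1-vwe^{i\beta}}.
\]
Therefore
\begin{equation}\label{eq:b}
\tanh(b/2)=\frac{|v-we^{i\beta}|}{|1-vwe^{i\beta}|}.
\end{equation}
We also see that the hyperbolic angle at $v$ is smaller by $\psi=-\arg(1-vwe^{i\beta})$ than the angle at $v$ of the Euclidean triangle $0,v,we^{i\beta}$. By symmetry the same holds at $we^{i\beta}$. So the area is $2\psi$, and we recover the classical formula
\[
\tan\frac{\text{area}}{2}=\frac{vw\sin\beta}{1-vw\cos\beta}.
\]
The area is thus equal to $A$ exactly when
\[
vw=\frac{m}{\sin\beta+m\cos\beta}=k.
\]

Hence the triangles with area $A$ and angle $\beta$ are given by $\sqrt k\leq v<1$ and $w=k/v$. Define $x$ by the first of the equations
\begin{equation}\label{eq:x}
\begin{gathered}
x=\frac{d\ell^2}{4}(v+w)^2,\qquad x-n=\frac{d\ell^2}{4}|v-we^{i\beta}|^2,\\
x-n(1+u^2)=\frac{d\ell^2}{4}(v-w)^2.
\end{gathered}
\end{equation}
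The other two follow from $d\ell^2k=n(1+u^2)$ and $|v-we^{i\beta}|^2=(v+w)^2-4k/(1+u^2)$. At the limiting value $(v,w)=(1,k)$ we have $v+w=2(m+u)/\ell$, so that $x=x(P)$. Using the second equation of \eqref{eq:x} for both the numerator and the denominator of \eqref{eq:b}, we get
\begin{equation}\label{eq:xb}
\tanh^2(b/2)=\frac{x-n}{x(P)-n}=\frac{x-n}{d^2u^2}.
\end{equation}
The function $x$ is strictly increasing in $v$. Moreover $b$ depends only on the isometry class of the triangle, because equal angles face equal sides. So $x$ identifies the classes of triangles with area $A$ and an angle $\beta$ with the interval
\begin{equation}\label{eq:interval}
n(1+u^2)\leq x<x(P).
\end{equation}

To recognize the Heron triangles in this interval we use the descent map. For an elliptic curve $C:y^2=(x-e_1)(x-e_2)(x-e_3)$ with the $e_i$ in a field $K$ of characteristic zero, set
\[
\delta(x,y)=(x-e_1,\,x-e_2,\,x-e_3)\in(K^\times/K^{\times2})^3,
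\]
where a vanishing entry is replaced by the product of the other two, and $\delta(O)=(1,1,1)$. This is a homomorphism on $C(K)$ with kernel $2C(K)$ \cite[\S X.1]{Silverman}. On $E$ we order the roots as $0,n,n(1+u^2)$. Then \eqref{eq:P} says that $\delta(P)=(d,1,d)$.

\begin{proof}[Proof of Proposition~\ref{prop:coset}]
The numbers $e^a,e^b,e^c$ are rational if and only if $v$, $w$ and $\tanh(b/2)$ are. In that case the triangle is Heron: the cosines of its angles are rational by the law of cosines, and their sines are rational by the law of sines, since $\sin\beta\in\Q$.

By \eqref{eq:x} and \eqref{eq:xb}, a number $x$ in \eqref{eq:interval} therefore gives a Heron triangle if and only if
\[
\frac xd,\qquad x-n,\qquad\frac{x-n(1+u^2)}{d}
\]
are squares of rational numbers. Only the last can vanish. This condition says precisely that $x=x(R)$ for some $R\in E(\Q)$ with $\delta(R)=\delta(P)$, that is, with $R\in P+2E(\Q)$. Finally, this coset lies in $E^0$, so the first inequality in \eqref{eq:interval} holds for all of its affine points.
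\end{proof}

\begin{lemma}\label{lem:dense}
If $\rk E(\Q)>0$, then $\mathcal H(m,u)$ is infinite and dense.
\end{lemma}

\begin{proof}
The group $2E(\Q)$ is an infinite subgroup of the circle $E^0$, so it is dense in $E^0$. The same is then true of $P+2E(\Q)$, and Proposition~\ref{prop:coset} applies.
\end{proof}

\subsection{Torsion computations}
The only point of order $2$ in $E^0$ is $T=(n(1+u^2),0)$. With $X=x-n(1+u^2)$ the curve becomes
\begin{equation}\label{eq:shift}
y^2=X(X+nu^2)\big(X+n(1+u^2)\big).
\end{equation}
By the duplication formula, $2R=T$ if and only if $X(R)^2=n^2u^2(1+u^2)$. Since $\sin\theta=u/\sqrt{1+u^2}$, a point of $E^0$ has order $4$ if and only if
\begin{equation}\label{eq:order4}
X=n(1+u^2)\sin\theta,\qquad\text{or equivalently}\qquad\frac{x-n}{x}=\sin\theta.
\end{equation}

After a translation, $E$ is one of the curves of Goins and Maddox \cite{GM}, who also studied their torsion. We include a proof of the fact we need.

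\begin{lemma}\label{lem:torsion}
The torsion subgroup of $E(\Q)$ is $\Z/2\Z\times\Z/2\Z$ or $\Z/2\Z\times\Z/4\Z$.
\end{lemma}

\begin{proof}
By Mazur's theorem \cite{Mazur}, an elliptic curve over $\Q$ with three rational points of order $2$ has torsion subgroup $\Z/2\Z\times\Z/2N\Z$ with $1\leq N\leq4$. So we must exclude points of order $3$ and $8$.

A rational point of order $3$ lies in $E^0$, so $\xi=(x-n)/n$ is positive. The vanishing of the $3$-division polynomial reads
\[
3\xi^4+4(1-u^2)\xi^3-6u^2\xi^2-u^4=0,\quad\text{i.e.}\quad(u^2+3\xi^2+2\xi^3)^2=4\xi^3(\xi+1)^3.
\]
Hence $\xi/(\xi+1)=t^2$ for a rational $t$ with $0<t<1$. Substituting $\xi=t^2/(1-t^2)$ and taking positive square roots, we find
\[
u^2=\frac{2t^3-3t^4+t^6}{(1-t^2)^3}=\frac{t^3(2+t)}{(1-t)(1+t)^3}.
\]
It follows that $U=2/t>2$ and $V=2u(1-t)(1+t)^2/t^3$ satisfy
\[
V^2=(U+1)(U+2)(U-2).
\]
This is the curve 48A1 of \cite{Cremona}. Its only rational points are $O$ and the three points with $V=0$, so we have a contradiction.

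Now suppose that there is a rational point of order $8$, and let $R$ be its double. Then $R\in E^0$ has order $4$, and both $R$ and $T=2R$ lie in $\ker\delta$. From $\delta(T)=(1,1,1)$ we see that $n(1+u^2)$ and $nu^2$ are squares, so $\cos\theta\in\Q$. From $\delta(R)=(1,1,1)$ and \eqref{eq:order4} we then get $\sin\theta=t^2$ for a rational $t$ with $0<t<1$. So $1-t^4=\cos^2\theta$. This is impossible, since by Fermat's theorem a difference of two nonzero fourth powers is never a nonzero square.
\end{proof}

\begin{lemma}\label{lem:order}
The point $P$ has order $4$ if $(m,u)$ is exceptional, and infinite order otherwise.
\end{lemma}

\begin{proof}
Since $y(P)\neq0$, Lemma~\ref{lem:torsion} shows that the order of $P$ is $4$ or infinite. We have $\sin^2\varphi=(m+u)^2/\big(d(1+u^2)\big)$, which gives the equivalence of the two forms of \eqref{eq:exc}. Together with \eqref{eq:P}, it also gives
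\[
\frac{x(P)-n}{x(P)}=\frac{du^2}{(m+u)^2}=\frac{\sin^2\theta}{\sin^2\varphi}.
\]
By \eqref{eq:order4}, the order is $4$ exactly when $\sin^2\varphi=\sin\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Combine Lemmas~\ref{lem:order} and \ref{lem:dense}.
\end{proof}

\section{Exceptional pairs -- Pythagorean parametrization}\label{sec:exc}

\subsection{Finding the exceptional pairs}\label{sub:pairs}
Put $\tau=\tan(\beta/4)\in(0,1)$, so that $\sin\theta=2\tau/(1+\tau^2)$. For each $\tau$ the equation $\sin^2\varphi=\sin\theta$ has exactly one solution $\varphi\in(\theta,\pi/2)$. Thus $\tau$ parametrizes the arc $\Gamma$, and along it
\begin{equation}\label{eq:tau}
u=\frac{2\tau}{1-\tau^2},\qquad\tan\varphi=\frac{\sqrt{2\tau}}{1-\tau},\qquad m=\frac{\tan\varphi-u}{1+u\tan\varphi}.
\end{equation}
If $2\tau$ is a rational square, then $m$ and $u$ are rational. Conversely, suppose that $(m,u)\in\Gamma$ is rational. Then so are, in turn,
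\[
\tan\varphi,\qquad\sin\theta=\sin^2\varphi,\qquad\cos\theta=\frac{\sin\theta}{u},\qquad\tau=\frac{\sin\theta}{1+\cos\theta},
\]
and \eqref{eq:tau} shows that $2\tau$ is a rational square. So the exceptional pairs correspond exactly to the $\tau\in(0,1)$ with $2\tau\in\Q^{\times2}$.

For coprime positive integers $r,s$ with $r$ odd, we will use the primitive Pythagorean triple
\[
f=4r^2s^2,\qquad g=|r^4-4s^4|,\qquad h=r^4+4s^4,\qquad f^2+g^2=h^2.
\]
In this notation $F_{r,s}$ is the curve $y^2=x(x+f^2)(x+h^2)$.

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
If $2\tau\in\Q^{\times2}$, then $\ord_2\tau$ is odd. Hence exactly one of $\tau$ and $1/\tau$ has the form $2s^2/r^2$ with $r,s$ as in the statement, and every such $(r,s)$ arises from exactly one $\tau\in(0,1)$. In both cases \eqref{eq:tau} gives $u=f/g$ and $\tan\varphi=2rs/|r^2-2s^2|$. Therefore
\[
m=\frac{2rs\,|r^2-2s^2|\,(r^2-2rs+2s^2)}{(r^2-2s^2)^2(r^2+2s^2)+8r^3s^3}.
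\]
The denominator equals $(r^2-2rs+2s^2)(r^4+2r^3s+4rs^3+4s^4)$, which proves \eqref{eq:rs}.

By Lemma~\ref{lem:order} we have $T=2P$. So $\delta(T)$ is trivial and $n$ is a square. Multiplying $X$ by the square $g^2/n$ in \eqref{eq:shift}, we see that $E$ is isomorphic to $F_{r,s}$ over $\Q$.

If the rank is positive, Lemma~\ref{lem:dense} applies. If it is $0$, then $E(\Q)\cong\Z/2\Z\times\Z/4\Z$ by Lemma~\ref{lem:torsion}, and so $P+2E(\Q)=\{P,-P\}$. Neither point satisfies $x<x(P)$. By Proposition~\ref{prop:coset}, $\mathcal H(m,u)$ is empty.
\end{proof}

This proof also shows that $F_{r,s}(\Q)$ has exactly eight torsion points. The affine ones are those with
\begin{equation}\label{eq:tors}
x\in\{0,\,-f^2,\,-h^2,\,fh,\,-fh\}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{th:main}, $\mathcal H(m,u)$ is empty or infinite, and it can be empty only for an exceptional pair. We have seen that $2\tan(\beta/4)$ is then a rational square and that $u$ determines $m$. Finally, with $\sigma=\sin\theta$ we have
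\[
A/2=\arcsin\sqrt\sigma-\arcsin\sigma
\]
along $\Gamma$. The derivative of this function has the sign of $1-3\sigma$. So it takes each value at most twice, and its maximum is at $\sigma=1/3$. There $\tan\varphi=1/\sqrt2$ and $u=1/(2\sqrt2)$, which gives $m=\sqrt2/5$.
\end{proof}

\subsection{Rank computations}
Fix $(r,s)$ and write $F=F_{r,s}$. Consider the disjoint sets of primes
\[
S_1=\{p: p\mid g,\ p\equiv1\bmod4\},\qquad S_2=\{p:p\mid h\},\qquad S_3=\{p:p\mid rs\},
\]
and let $S$ be their union. The primes in $S_2$ are also $1$ modulo $4$, since $h$ is an odd sum of two coprime squares. Define a matrix $M=(M_{pq})_{p,q\in S}$ over $\F_2$ by
\[
M_{pq}=\begin{cases}1&\text{if $p$ and $q$ lie in different sets $S_i$ and $q$ is not a square in $\Q_p$,}\\0&\text{otherwise.}\end{cases}
\]
Of two primes in different sets, at least one is $1$ modulo $4$. So $M$ is symmetric by quadratic reciprocity, and its diagonal is zero.

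We write $(\delta_1,\delta_2,\delta_3)$ for the descent map of $F$, given by
\[
L_1=x,\qquad L_2=x+f^2,\qquad L_3=x+h^2.
\]

\begin{lemma}\label{lem:local}
For $p\leq\infty$, the group $\delta(F(\Q_p))$ consists of the triples of square classes with trivial product that satisfy the following condition:
\begin{enumerate}
\item[(a)] if $p=\infty$, then $\delta_3>0$;
\item[(b)] if $p\in S_i$, then $\delta_i=1$;
\item[(c)] if $p\notin S$ is an odd prime, then all the $\delta_i$ have even valuation;
\item[(d)] if $p=2\notin S$, then all the $\delta_i$ have even valuation and $\delta_3\in\{1,5\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
These conditions define groups of order $2$ for $p=\infty$, of order $4$ for odd $p$, and of order $8$ for $p=2$. These are also the orders of $F(\Q_p)/2F(\Q_p)$, so it is enough to prove that the conditions are necessary. Since $\delta$ is locally constant, we may restrict to affine points with $y\neq0$. Then $L_1L_2L_3$ is a nonzero square. Condition (a) is clear, and (c) is standard at the primes $p\nmid fgh$, where the reduction is good.

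Let $p$ be an odd prime dividing $g$, $h$ or $f$, and put $i=1$, $2$ or $3$ respectively. Call the other two indices $j$ and $j'$, so that $p$ divides $L_j-L_{j'}$. If $\ord_pL_j\leq0$, then $L_{j'}/L_j\equiv1\pmod p$, and hence $L_i$ is a square. If $\ord_pL_j>0$, then $L_i$ is a unit, congruent to $-f^2$, $f^2$ or $h^2$ respectively. This proves (b) for odd $p$.

To finish (c), let $p\mid g$ with $p\equiv3\pmod4$. If $\ord_pL_2\leq0$, then $L_1$ is a square and $\ord_pL_2$ is either $0$ or $\ord_pL_1$. If $\ord_pL_2>0$, then $L_1$ is a nonsquare unit, so $L_3/L_2=1+g^2/L_2$ is not a square. This forces $\ord_pL_2\geq\ord_pg^2$, and then one of $L_2,L_3$ has valuation exactly $\ord_pg^2$. In both cases two of the three valuations are even, hence all are.

Finally let $p=2$, and put $e=\ord_2f^2=4+4\ord_2s$. If $\ord_2x\geq3$, then $L_3\equiv1\pmod8$. If $\ord_2x\leq e-3$, then $L_2/L_1\equiv1\pmod8$. In either case both $L_3$ and $L_2/L_1$ are squares. When $s$ is even these cases cover all $x$, which proves (b).

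When $s$ is odd they cover everything except $\ord_2x=2$. There $L_3\equiv5\pmod8$ and $\ord_2L_2=2$, as required. It remains to see that $\ord_2x$ cannot be odd. An odd negative value would make $\ord_2L_3$ odd, and the value $1$ would give $L_3\equiv3\pmod4$. The value $3$ would give $L_2/L_1\equiv3\pmod4$, and an odd value $\geq5$ would make $\ord_2(L_2/L_1)$ odd. This proves (d).
\end{proof}

\begin{proposition}\label{prop:selmer}
The $2$-Selmer group of $F_{r,s}$ has dimension $1+\dim\ker M$. Consequently
\[
\rk F_{r,s}(\Q)\leq\dim\ker M-1,
\]
and if $\dim\ker M=1$, then $\mathcal H(m,u)$ is empty for the pair \eqref{eq:rs}.
\end{proposition}

\begin{proof}
The Selmer group consists of the triples $(\delta_1,\delta_2,\delta_3)$ of squarefree integers with square product that satisfy all the conditions of Lemma~\ref{lem:local}. It contains $\delta(-f^2,0)=(-1,-1,1)$. By (a), the positive triples therefore form a subgroup of index $2$.

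In a positive triple each prime divides either none or two of the entries. By (b), (c) and (d), only primes of $S$ occur, and a prime of $S_i$ does not divide $\delta_i$. So there is a unique subset $W\subseteq S$ with
\[
\delta_i=\prod_{q\in W\setminus S_i}q\qquad(i=1,2,3).
\]
Every triple of this form satisfies (a), (c) and (d). For $p\in S_i$, the factors of $\delta_i$ are $p$-adic units, and they are $1$ modulo $4$ if $p=2$. Hence (b) holds at $p$ exactly when an even number of them are nonsquares in $\Q_p$, that is, when $\sum_{q\in W}M_{pq}=0$. This identifies the group of positive triples with $\ker M$.

The group $F(\Q)/2F(\Q)$ has dimension $\rk F(\Q)+2$ and embeds in the Selmer group, which gives the bound. The last assertion follows from Theorem~\ref{th:main}(ii).
\end{proof}

\section{Exceptional pairs without triangles}\label{sec:none}

Table~\ref{table:small} lists the exceptional pairs with $r,s\leq3$.

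\begin{table}[ht]
\begin{tabular}{c|c|c|c|c|c|c|c}
$(r,s)$&$m$&$u$&$S_1$&$S_2$&$S_3$&$\dim\ker M$&$\mathcal H(m,u)$\\\hline
$(1,1)$&$2/11$&$4/3$&--&$5$&--&$1$&empty\\
$(1,2)$&$28/101$&$16/63$&--&$5,13$&$2$&$1$&empty\\
$(3,1)$&$42/151$&$36/77$&--&$5,17$&$3$&$1$&empty\\
$(3,2)$&$12/349$&$144/17$&$17$&$5,29$&$2,3$&$1$&empty\\
$(1,3)$&$102/439$&$36/323$&$17$&$5,13$&$3$&$2$&infinite
\end{tabular}
\medskip
\caption{The first exceptional pairs.}\label{table:small}
\end{table}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
By Proposition~\ref{prop:selmer} it suffices to check that $\dim\ker M=1$ in the first four rows of the table. The matrix $M$ is alternating, so its rank is even. In the first row it is the $1\times1$ zero matrix. In the second and third it is a nonzero $3\times3$ matrix, since $M_{2,5}=1$ and $M_{3,5}=1$ respectively. In the fourth it is a $5\times5$ matrix with $M_{2,3}=M_{2,17}=0$ and $M_{2,5}=M_{3,17}=1$. Its principal submatrix on $\{2,3,5,17\}$ then has Pfaffian $1$, so $M$ has rank $4$.
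\end{proof}

To produce infinitely many examples we need to control the factorization of $fgh$. Note that $h=h_+h_-$, where $h_\pm=r^2\pm2rs+2s^2$. We put
\[
\Phi(r,s)=rs(r^8-16s^8)=rs\,(r^2-2s^2)(r^2+2s^2)\,h_+h_-.
\]
Hypothesis H \cite{SS} concerns finitely many nonconstant irreducible polynomials in $\Z[N]$ with positive leading coefficients. It asserts that if no prime divides all the values of their product, then they are simultaneously prime for infinitely many positive integers $N$.

\begin{proof}[Proof of Theorem~\ref{th:arc}(i)]
Fix positive integers $\lambda,\mu$ with $\lambda/\mu>\sqrt2$. By the Chinese remainder theorem we can choose integers $r_0,s_0$ with $r_0\mu\neq s_0\lambda$ and
\[
(r_0,s_0)\equiv\begin{cases}(3,1)&\bmod 8,\\(4,1)&\bmod 27,\\(1,2)&\bmod 25,\\(1,1)&\bmod p\quad\text{for each prime $p\geq7$ dividing $7\Phi(\lambda,\mu)$.}\end{cases}
\]
Put $r=r_0+5400\lambda N$ and $s=s_0+5400\mu N$, and consider the six polynomials
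\begin{equation}\label{eq:six}
r,\qquad s,\qquad r^2-2s^2,\qquad\frac{r^2+2s^2}{9},\qquad h_+,\qquad\frac{h_-}{5}.
\end{equation}
They lie in $\Z[N]$, since $r^2+2s^2\equiv18\pmod{27}$ and $h_-\equiv5\pmod{25}$. Their leading coefficients are positive. They are irreducible over $\Q$, because the four quadratic forms are irreducible and $r_0\mu\neq s_0\lambda$.

Their product is $\Phi(r,s)/45$. Its values are prime to $30$, because $\Phi(3,1)$ is odd, $\ord_3\Phi(4,1)=2$ and $\ord_5\Phi(1,2)=1$. A prime $p\geq7$ dividing $7\Phi(\lambda,\mu)$ does not divide the value at $N=0$, since $\Phi(1,1)=-15$. Any other prime $p$ is at least $11$. The product has degree exactly $10$ modulo such a prime, so it does not vanish on all of $\F_p$.

Hypothesis H now gives arbitrarily large $N$ for which the six numbers \eqref{eq:six} are prime. For large $N$ these primes are distinct and greater than $5$. The third and fourth are $3$ modulo $4$, so
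\[
S_1=\emptyset,\qquad S_2=\{h_+,\,5,\,h_-/5\},\qquad S_3=\{r,s\}.
\]
We have $h_+\equiv2s^2\pmod r$ and $r\equiv3\pmod8$, so $M_{r,h_+}=1$. We have $h_+\equiv r^2\pmod s$, so $M_{s,h_+}=0$. Finally $s\equiv2\pmod5$ gives $M_{s,5}=1$. The block of $M$ with rows $S_3$ and columns $S_2$ is therefore of the form
\[
\begin{pmatrix}1&*&*\\0&1&*\end{pmatrix}.
\]
It has rank $2$, so the $5\times5$ matrix $M$ has rank $4$. By Proposition~\ref{prop:selmer}, $\mathcal H(m,u)$ is empty.

As $N\to\infty$, the parameter $\tau=2s^2/r^2$ of these pairs tends to $2\mu^2/\lambda^2$. These limits are dense in $(0,1)$, which completes the proof.
\end{proof}

The difficulty in removing Hypothesis H can be seen from Proposition~\ref{prop:selmer}. Suppose that the Tate--Shafarevich group of $F_{r,s}$ is finite. Its $2$-torsion then has even dimension, by Cassels' alternating pairing \cite[Theorem~X.4.14]{Silverman}. Since $\dim\ker M\equiv|S|\pmod2$, we get
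\[
\rk F_{r,s}(\Q)\equiv|S|-1\pmod2.
\]
So, granting this finiteness, every exceptional pair with $|S|$ even has infinitely many Heron triangles. Infinitely many counterexamples would then require $|S|$ to be odd infinitely often. This is a parity problem for the prime factors of the form $\Phi$ of degree $10$, and we do not know how to solve it.

\section{Exceptional pairs with infinitely many triangles}\label{sec:many}

On an exceptional pair $P$ is torsion, but the curve may have other points. For instance, on $F_{1,3}$ the value $x=-91260$ gives
\[
(L_1,L_2,L_3)=(-15\cdot78^2,\ -51\cdot42^2,\ 85\cdot13^2).
\]
The product is a square and $x$ is not in \eqref{eq:tors}. This accounts for the last row of Table~\ref{table:small}.

We now construct a family. Let $\rho>\sqrt2$ be rational. By Section~\ref{sub:pairs}, $\tau=2/\rho^2$ defines an exceptional pair, for which $f/h=\sin\theta=4\rho^2/(\rho^4+4)$. Multiplying $f$ and $h$ by a common rational factor does not change the isomorphism class of the curve. So in this section we take
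\[
f=4\rho^2,\qquad h=\rho^4+4.
\]
For $x=4h(h-f)$ we have
\[
x=4h(\rho^2-2)^2,\qquad x+f^2=(2h-f)^2,\qquad x+h^2=h(5h-4f).
\]
Hence $x$ is the abscissa of a rational point as soon as $5h-4f$ is a square, that is, as soon as
\begin{equation}\label{eq:quartic}
z^2=5\rho^4-16\rho^2+20
\end{equation}
has a solution $z\in\Q$. Since $x>0$, by \eqref{eq:tors} this point is torsion only if $x=fh$. This means $4h=5f$, which in our range happens only for $\rho=2$.

\begin{lemma}\label{lem:quartic}
The rational numbers $\rho>0$ for which \eqref{eq:quartic} has a rational solution are dense in $(0,\infty)$.
\end{lemma}

\begin{proof}
Consider the elliptic curve
\[
G:\ V^2=U(U^2-16U+100)
\]
and its point $Q=(5,15)$. We have $2Q=(25/4,-125/8)$, so $Q$ has infinite order by the Nagell--Lutz theorem. The cubic has only one real root. Thus $G(\R)$ is a circle, on which $U$ takes every value in $[0,\infty)$, and the odd multiples of $Q$ are dense in it.

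The map $(U,V)\mapsto U$ extends to a homomorphism $G(\Q)\to\Q^\times/\Q^{\times2}$ \cite[Proposition~X.4.9]{Silverman}. So every odd multiple of $Q$ has $U=5\rho^2$ for some rational $\rho>0$. Then $z=V/(5\rho)$ satisfies \eqref{eq:quartic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:arc}(ii)]
Take $\rho$ as in Lemma~\ref{lem:quartic}, with $\rho>\sqrt2$ and $\rho\neq2$. The curve of the exceptional pair with $\tau=2/\rho^2$ has a point of infinite order, so $\mathcal H(m,u)$ is infinite by Theorem~\ref{th:main}(ii). These values of $\tau$ are dense in $(0,1)$, so the corresponding pairs are dense in $\Gamma$.
\end{proof}

For example, $3Q$ has $U=605$. This gives $(\rho,z)=(11,\pm267)$ and the exceptional pair with $(r,s)=(11,1)$.

\end{document}
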